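\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Torsion in Steinberg homology]
{On the torsion in the Steinberg homology of $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $St$ be the integral Steinberg module of $\SL_n(\Q)$. The groups
$H_i(\SL_n(\Z),St)$ are finite for $i<n-1$, and it is open whether they
vanish. We show that $p$-torsion of rank exponential in $n$ appears at the
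edge of this range, for every odd prime $p$. We do so by splitting off the
$p$-local Steinberg homology of a finite field, in every rank and degree, and
proving that it contributes independently of all the rational classes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Put $\nu_n=n(n-1)/2$, and let $St$ be the Steinberg module with integer
coefficients. Borel--Serre duality identifies $H^{\nu_n-i}(\SL_n(\Z),\Q)$ with
$H_i(\SL_n(\Z),St\otimes\Q)$. Church, Farb and Putman \cite{CFP} conjectured
that this space is zero for $i<n-1$, and Deng \cite{Deng} has given a proof.
He leaves open the integral statement
\begin{equation}\label{integral}
H_i(\SL_n(\Z),St)=0\quad\text{for } i<n-1,
\end{equation}
which is related to Rognes' connectivity conjecture for $\Z$ (see \cite{BMP}).

This paper falls short of deciding \eqref{integral}, and it proves no
vanishing theorem. It shows that the range in \eqref{integral} cannot be
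enlarged at any odd prime, even if one asks only about torsion, and it gives a
lower bound for the torsion in all degrees.

For a field $k$ set
\[
P_k=\sum_{n,i\ge0}\dim_k H_i(\GL_n(\Z),St\otimes k)\,t^ns^i .
\]
Inequalities between power series are meant coefficient by coefficient.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $r=p-1$, and let $q$ be a prime that generates
$(\Z/p^2)^\times$.

(1) For all $n$ and $i$, reduction modulo $q$ gives a split surjection
\[
H_i(\GL_n(\Z),St\otimes\Z_{(p)})\to H_i(\GL_n(\F_q),St(\F_q^n)\otimes\Z_{(p)}).
\]

(2) There is a power series $Q_p\ge P_\Q$ such that $P_{\F_p}=Q_pJ_p$, where
\[
J_p=\prod_{j\ge1}\frac{1+t^rs^{(2j-1)r+1}}{1-t^rs^{(2j-1)r}}.
\]
\end{theorem}

Let $a_m$ be the number of ways to write $m$ as an ordered sum of odd integers
$\ge3$, with $a_0=1$ and $a_m=0$ for $m<0$. Then
$\sum a_mt^m=(1-t^2)/(1-t^2-t^3)$, so $a_m$ is asymptotic to a positive
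multiple of $\rho^m$, where $\rho=1.3247\ldots$ satisfies $\rho^3=\rho+1$. Let
$\tau_p(n,i)$ be the number of cyclic summands in the $p$-primary torsion of
$H_i(\SL_n(\Z),St)$.

\begin{corollary}\label{cor}
Let $p$ be an odd prime and $n\ge2$.

(1) If $p-1$ divides $n-1$, then $\tau_p(n,n-1)\ne0$. If $p-1$ divides $n$,
then $\tau_p(n,n)\ne0$.

(2) For $i=n-1$ and for $i=n$,
\[
\tau_p(n,i)+\tau_p(n,i-1)\ \ge\ \sum_{c\ge1}a_{i-c(p-1)}.
\]
In particular, whenever \eqref{integral} holds for $n$, this is a lower bound
for $\tau_p(n,n-1)$ itself, with $i=n-1$.

(3) For all $i$,
\[
\dim H_{i+p-1}(\GL_{n+p-1}(\Z),St\otimes\F_p)\ \ge\
\dim H_i(\GL_n(\Z),St\otimes\F_p).
\]
So one nonzero class with $i<n-1$ would produce such classes in a whole
arithmetic progression of ranks.
\end{corollary}

Ash \cite{Ash} constructed rational classes in degree $n$ when $n=3c+3$ and in
degree $n-1$ when $n=3c+4$, by composing cycles and multiplying cocycles.
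Ash--Miller--Patzt \cite{AMP} and Brown--Chan--Galatius--Payne \cite{BCGP}
showed that Steinberg homology is a Hopf algebra. Patzt and Willwacher
\cite[Theorem~2]{PW} proved that over $\mathbb C$ it maps onto the product of
an exterior algebra on a class with $(n,i)=(1,0)$ and a tensor coalgebra on
classes with $(n,i)=(3,3),(5,5),\dots$. An essentially equivalent theorem is
due to Brown, Panzer and Portner \cite{BPP}. Thus
\begin{equation}\label{rational}
P_\Q\ \ge\ (1+t)\sum_{m\ge0}a_m(st)^m .
\end{equation}
The classes in these papers have infinite order. We use \eqref{rational} only
for Corollary~\ref{cor}(2).

The proof has three steps. (A) We compute the mod $p$ Steinberg homology of
$\F_q$. This is a standard consequence of Quillen's calculation \cite{Q72}.
(B) We lift it to $\Z$. Realizing a Sylow subgroup of $\GL_n(\F_q)$ in
characteristic zero and applying the transfer is the method of Harris and Segal
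\cite{HS} for stable $K$-groups. With Steinberg coefficients the module has to
be lifted as well as the group, and we do this by constructing an equivariant
section on the chains of the Tits building. (C) We form a bar complex over
$\Z_{(p)}$ that divides out the contribution of $\F_q$, and compare its
cohomology modulo $p$ with its rational cohomology. Hopf algebra freeness
computes both.

\section{The Steinberg module and the flag complex}\label{St}

Let $R$ be a principal ideal domain. A \emph{module} will mean a finitely
generated free $R$-module.

\begin{definition}
A \emph{flag of length $u$} in a module $V$ is a chain of direct summands
\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_u=V.
\]
Let $D_u(V)$ be the free abelian group on these flags, with boundary
\[
\partial(W_0,\dots,W_u)=\sum_{j=1}^{u-1}(-1)^j(W_0,\dots,\widehat{W_j},\dots,W_u).
\]
If $V$ has rank $n$, the \emph{Steinberg module} $St(V)$ is the group of
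cycles in $D_n(V)$.
\end{definition}

For $n\ge1$, $D(V)$ is the augmented chain complex of the Tits building over
the fraction field of $R$, shifted by two. The Solomon--Tits theorem says that
its homology is $St(V)$, in degree $n$. It also says that when $R$ is a field,
$St(V)$ is generated by the apartment classes of bases of $V$. The apartment
class of a basis is the signed sum of the $n!$ complete flags obtained by
ordering it.

Let $X(V)$ be the nerve of the poset of all summands of $V$, with the chains
that omit $0$ or $V$ collapsed to a base point. Then $D(V)$ is the reduced
normalized chain complex of $X(V)$. The smash product $X(U)\wedge X(V)$ is
obtained in the same way from the product of the two posets.

\begin{definition}
The \emph{composition}
\[
D(U)\otimes D(V)\to D(U\oplus V),\qquad x\otimes y\mapsto[x|y],
\]
is the Eilenberg--Zilber shuffle map followed by direct sum of summands. The
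\emph{cut} $\delta\colon D(V)\to\bigoplus_W D(W)\otimes D(V/W)$, where $W$ runs
over the summands of $V$, is
\[
\delta(W_0,\dots,W_u)=\sum_{j=0}^u(W_0,\dots,W_j)\otimes(W_j/W_j,\dots,W_u/W_j).
\]
We write $\delta x=\sum x'\otimes x''$.
\end{definition}

\begin{lemma}\label{flags}
Composition is an associative chain map and the cut is a coassociative chain
map. They satisfy
\[
\delta[x|y]=\sum(-1)^{|x''||y'|}[x'|y']\otimes[x''|y''].
\]
Both are natural for isomorphisms of modules. For $R=\Z$, both commute with the
map $\pi\colon D(V)\to D(V/qV)$ that reduces each summand modulo $q$.
\end{lemma}

\begin{proof}
The assertions about composition are properties of the shuffle map. Both
$\delta\partial$ and $\partial\delta$ are the sum, over $a\ne j$ with $0<a<u$,
of $(-1)^a$ times the flag with $W_a$ omitted and then cut at $W_j$. Both ways
of iterating $\delta$ give the sum over all pairs of cuts.

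A shuffle of flags of lengths $u$ and $v$ is a lattice path from $(0,0)$ to
$(u,v)$. A path with a marked vertex $(a,b)$ is a pair of paths, and its sign
is the product of their signs and $(-1)^{(u-a)b}$. This gives the displayed
formula. The last two assertions are immediate from the definitions.
\end{proof}

Passing to homology, we obtain a composition and a cut for Steinberg modules.

\section{Composition}\label{comp}

In this section and the next, $R$ is $\Z$ or $\F_q$ and $G_n=\GL_n(R)$. The
groups $H_i(G_n,St)$ are finitely generated. For $R=\Z$ this is a theorem of
Quillen \cite{Q73}. For a field $k$ put
\[
\cH(R,k)=\bigoplus_{n,i\ge0}H_i(G_n,St(R^n)\otimes k).
\]
A class in $H_i(G_n,St\otimes k)$ has \emph{rank} $n$ and \emph{total degree}
$n+i$. Signs are governed by the total degree.

Composition and the block inclusion $G_a\times G_b\to G_{a+b}$ define a
multiplication on $\cH(R,k)$. To define a comultiplication, let
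$P_{a,b}\subset G_{a+b}$ be the stabilizer of $R^a$. Since $G_{a+b}$ is
transitive on summands of rank $a$, the cut, Shapiro's lemma and the projection
$P_{a,b}\to G_a\times G_b$ give maps
\[
H_*(G_{a+b},St\otimes k)\to H_*(P_{a,b},St\otimes St\otimes k)
\to H_*(G_a\times G_b,St\otimes St\otimes k).
\]
Let $\Delta$ be the sum of these maps followed by the K\"unneth isomorphism.

The next theorem is that of \cite{AMP} and \cite{BCGP}. We give the proof
because we need it in positive characteristic, together with the map $\pi$.

\begin{theorem}\label{hopf}
$\cH(R,k)$ is a connected graded Hopf algebra of finite type, and
$\pi\colon\cH(\Z,k)\to\cH(\F_q,k)$ is a homomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
Associativity, coassociativity and the statement about $\pi$ follow from
Lemma~\ref{flags}. We check that $\Delta$ is multiplicative.

Let $U=R^a$ and $V=R^b$. By Lemma~\ref{flags}, the cut of a composition is
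supported on summands $U'\oplus V'$ with $U'\subset U$ and $V'\subset V$. The
orbits of $G_a\times G_b$ on such summands are indexed by the ranks $(a',b')$.
Put $a''=a-a'$ and $b''=b-b'$. The stabilizer of $U'\oplus V'$ is
$P_{a',a''}\times P_{b',b''}$. Its homomorphism to
$G_{a'+b'}\times G_{a''+b''}$ is the projection onto
$G_{a'}\times G_{a''}\times G_{b'}\times G_{b''}$, followed by the interchange
of the middle factors and two block sums. The formula in Lemma~\ref{flags}
gives the same factorization on coefficients. Apply Shapiro's lemma to each
orbit and sum over $(a',b')$.
\end{proof}

Write $\cH^*(R,k)$ for the graded dual Hopf algebra.

\begin{corollary}\label{free}
If $\pi\colon\cH(\Z,k)\to\cH(\F_q,k)$ is surjective, then $\cH^*(\Z,k)$ is a
free right $\cH^*(\F_q,k)$-module, on a basis that is homogeneous for both rank
and degree.
\end{corollary}

\begin{proof}
The dual of $\pi$ is injective. A connected graded Hopf algebra is free over
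any Hopf subalgebra, and any homogeneous lift of a basis of the module
indecomposables is a basis \cite[Theorem~4.4]{MM}.
\end{proof}

\section{Product}\label{prod}

The multiplication in $\cH^*(R,k)$ is the analogue of Ash's product of
cosharblies. For step (C) it must be defined over $\Z_{(p)}$ and be strictly
associative on cochains.

Consider the groupoid whose objects are the pairs $M\subset N$ of finitely
generated summands of $R^\infty=\bigoplus_{j\ge1}R$. We regard such a pair as
the module $V=N/M$, and morphisms are isomorphisms of these modules. A summand
$W$ of $V$ has a preimage $\widetilde W$ in $N$. We regard $W$ and $V/W$ as the
objects $M\subset\widetilde W$ and $\widetilde W\subset N$. With this
convention, forming a subquotient in two stages gives the same object as
forming it in one.

\begin{definition}
For $n\ge1$, let $C_n(R)$ be the total chain complex of the nerve of the rank
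$n$ part of this groupoid, with coefficients in $D$. It is spanned by the
symbols
\[
x\otimes[V_0\to\dots\to V_m],\qquad x\in D(V_0),
\]
and the face that omits $V_0$ carries $x$ to $D(V_1)$. Let $g_a\colon V_0\to V_a$
be the composite arrow. Define a map
$C_n(R)\to\bigoplus_{0<b<n}C_b(R)\otimes C_{n-b}(R)$ by sending this symbol to
\[
\sum_{W}\sum_{a=0}^m(-1)^{a|x''|}
\bigl(x'\otimes[W\to\dots\to g_aW]\bigr)\otimes
\bigl(g_ax''\otimes[V_a/g_aW\to\dots\to V_m/g_mW]\bigr).
\]
Here $W$ runs over the proper nonzero summands of $V_0$, and $x'\otimes x''$
stands for the $W$-component of $\delta x$.
\end{definition}

This is the cut combined with the Alexander--Whitney map. Both are
coassociative chain maps, so their combination is one too. The rank $n$ part of
the groupoid is equivalent to $G_n$. Hence $C_n(R)$ is a complex of free
abelian groups whose homology in degree $n+i$ is $H_i(G_n,St)$. Over a field,
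the map just defined induces the reduced comultiplication of $\cH(R,k)$.

\begin{definition}
Let
\[
A(R)=\Z_{(p)}\oplus\bigoplus_{n\ge1}\mathrm{Hom}(C_n(R),\Z_{(p)}),
\]
with the dual product and with the first summand as unit.
\end{definition}

\begin{lemma}\label{dga}
$A(R)$ is an associative differential graded algebra, graded also by rank. It
is flat over $\Z_{(p)}$, and its cohomology is finitely generated in each
bidegree. For $k=\F_p$ and $k=\Q$ there is an isomorphism of algebras
\[
H^*(A(R)\otimes k)\cong\cH^*(R,k).
\]
Reduction modulo $q$ gives a homomorphism $A(\F_q)\to A(\Z)$ that induces the
dual of $\pi$.
\end{lemma}

\begin{proof}
$A(R)$ is torsion free and therefore flat. Its cohomology is finitely generated
because the homology of $C_n(R)$ is, and this also gives the isomorphism for
$k=\Q$. Since $C_n(R)$ is free,
$\mathrm{Hom}(C_n(R),\Z_{(p)})\otimes\F_p=\mathrm{Hom}(C_n(R),\F_p)$, which
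gives it for $k=\F_p$. The functor $(M\subset N)\mapsto(M/qM\subset N/qN)$
commutes strictly with the formation of subobjects and quotients.
\end{proof}

\section{Starter case: the field $\F_q$}

From now on $p$, $q$ and $r$ are as in Theorem~\ref{main}. Note that $r\ge2$ is
the order of $q$ modulo $p$. Quillen \cite[Theorem~3]{Q72} proved that, under
block sum,
\[
\cA:=\bigoplus_{n\ge0}H_*(\GL_n(\F_q),\F_p)
=\F_p[e,\xi_1,\xi_2,\dots]\otimes\Lambda[\eta_1,\eta_2,\dots],
\]
where $e\in H_0(\GL_1)$, $\xi_j\in H_{2jr}(\GL_r)$ and
$\eta_j\in H_{2jr-1}(\GL_r)$.

\begin{theorem}\label{finite}
The series $\sum\dim H_i(\GL_n(\F_q),St\otimes k)\,t^ns^i$ equals $(1+t)J_p$
if $k=\F_p$, and equals $1+t$ if $k=\Q$.
\end{theorem}

\begin{proof}
Filter $A(\F_q)\otimes\F_p$ by letting $F^u$ consist of the cochains that vanish
on flags of length less than $u$. The filtration is multiplicative, and it is
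finite in each rank.

The column $E_1^u$ of its spectral sequence is the direct sum of the mod $p$
cohomology of the standard parabolic subgroups with $u$ blocks. Their unipotent
radicals are $q$-groups, so each parabolic subgroup has the cohomology of its
Levi quotient. Thus $E_1^u$ is the $u$-th tensor power of the dual of the
augmentation ideal of $\cA$. Omitting a term of a flag merges two adjacent
blocks, so $d_1$ is the cobar differential. The product on $E_1$ is
concatenation. Therefore
\[
E_2=\mathrm{Ext}_{\cA}(\F_p,\F_p)
=\Lambda[e',\xi_1',\xi_2',\dots]\otimes\F_p[\eta_1',\eta_2',\dots].
\]
All the generators lie in the column $u=1$. The class $e'$ has rank $1$ and
total degree $1$. The classes $\xi_j'$ and $\eta_j'$ have rank $r$ and total
degrees $2jr+1$ and $2jr$.

A differential $d_c$ with $c\ge2$ preserves rank, and takes a generator to a
column $u\ge3$. A nonzero monomial in such a column contains $e'$ at most once,
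so its rank is at least $2r+1$. Hence every generator is a permanent cycle, and
$E_2=E_\infty$ by multiplicativity. Subtracting the rank from the total degree
gives the series $(1+t)J_p$.

For $k=\Q$ the same argument applies, with $\Q[e]$ in place of $\cA$.
\end{proof}

\section{Next step: from $\F_q$ to $\Z$}

Fix $n\ge1$, and abbreviate $D=D(\Z^n)$ and $\overline D=D(\F_q^n)$. For a
subgroup $H$ of $\GL_n(\Z)$, let $D[H]$ and $\overline D[H]$ be the
subcomplexes spanned by the flags all of whose members are stable under $H$.

\begin{lemma}\label{fixed}
Let $H\subset\GL_n(\Z)$ be a finite $p$-group, and let $\ell$ be the length of
$\F_q^n$ as an $\F_q[H]$-module. Then $\pi\colon D[H]\to\overline D[H]$ is
surjective, and its kernel has no homology in degrees less than $\ell$.
\end{lemma}

\begin{proof}
Let $\cO=\Z_{(q)}$. The summands of $\Z^n$ and those of $\cO^n$ both correspond
to the subspaces of $\Q^n$, so we may work with $\cO^n$.

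Because $p$ is odd, a theorem of Roquette \cite{Roq} shows that $\Q[H]$ is a
product of matrix algebras $M_{b_j}(K_j)$, where each $K_j$ is generated over
$\Q$ by a root of unity of $p$-power order. The prime $q$ generates
$(\Z/p^c)^\times$ for every $c$, so it is inert in $K_j$. Thus the integral
closure $\cO_j$ of $\cO$ in $K_j$ is a discrete valuation ring with uniformizer
$q$. Let $k_j$ be its residue field. Since $|H|$ is a unit in $\cO$, the ring
$\cO[H]$ is a maximal order. A maximal order in $M_{b_j}(K_j)$ is conjugate to
$M_{b_j}(\cO_j)$. (See \cite[Theorems~41.1 and~18.7]{Rei}.) So
\[
\cO[H]\cong\prod_jM_{b_j}(\cO_j),\qquad \F_q[H]\cong\prod_jM_{b_j}(k_j).
\]

Under Morita equivalence, $\cO^n$ corresponds to a tuple of free modules
$\cO_j^{m_j}$, and $\F_q^n$ corresponds to the tuple $k_j^{m_j}$. In particular
$\ell=\sum m_j$. By averaging a projection over $H$, every $H$-stable summand of
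$\cO^n$ is an $\cO[H]$-summand. So the poset of $H$-stable summands of $\cO^n$
is the product of the posets of summands of the $\cO_j^{m_j}$. The same holds
over $\F_q$, compatibly with reduction.

A chain of subspaces of $k_j^{m_j}$ has an adapted basis, and any basis lifts to
a basis of $\cO_j^{m_j}$ because $\cO_j$ is local. Hence
$D[H]\to\overline D[H]$ is surjective.

The Eilenberg--Zilber theorem gives compatible quasi-isomorphisms
\[
\bigotimes_jD(\cO_j^{m_j})\to D[H],\qquad
\bigotimes_jD(k_j^{m_j})\to\overline D[H].
\]
By Solomon--Tits, both complexes have homology only in degree $\ell$, where the
induced map is
\[
\bigotimes_jSt(\cO_j^{m_j})\to\bigotimes_jSt(k_j^{m_j}).
\]
This is surjective, since apartment classes generate each factor on the right
and bases lift. The long exact homology sequence finishes the proof.
\end{proof}

\begin{theorem}\label{section}
Let $S\subset\GL_n(\Z)$ be a finite $p$-group. Then
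$\pi\colon St(\Z^n)\to St(\F_q^n)$ has an $S$-equivariant right inverse.
\end{theorem}

\begin{proof}
For a flag $c$ in $\F_q^n$, let $S_c$ be its stabilizer in $S$. We construct an
equivariant chain map $\sigma\colon\overline D\to D$ such that
\[
\pi\sigma(c)=c\quad\text{and}\quad\sigma(c)\in D[S_c]
\]
for every flag $c$. Its restriction to the cycles of degree $n$ is the required
map.

Each complex has one flag of length $1$, and $\sigma$ matches them. Suppose that
$\sigma$ is defined below length $u$. Let $c$ represent an orbit of flags of
length $u$, and put $H=S_c$. The members of $c$ have distinct dimensions, so
each is stable under $H$. Therefore $u\le\ell$, with $\ell$ as in
Lemma~\ref{fixed}.

The stabilizer of every face of $c$ contains $H$, so $\sigma(\partial c)$ is a
cycle in $D[H]$. By Lemma~\ref{fixed} there is $b\in D_u[H]$ with $\pi b=c$.
Then $\sigma(\partial c)-\partial b$ is a cycle of degree $u-1<\ell$ in the
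kernel of $D[H]\to\overline D[H]$. By the same lemma it equals $\partial b'$
for some $b'$ in that kernel. Put $\sigma(c)=b+b'$. Then
$\partial\sigma(c)=\sigma(\partial c)$ and $\pi\sigma(c)=c$.

The group $H$ fixes every element of $D[H]$. So the rule
$\sigma(gc)=g\sigma(c)$ is well defined on the orbit of $c$, and
$g\sigma(c)$ lies in $D[gHg^{-1}]=D[S_{gc}]$.
\end{proof}

The following theorem contains Theorem~\ref{main}(1).

\begin{theorem}\label{split}
For $L=\Z_{(p)}$ and for $L=\F_p$, the map
\[
H_i(\GL_n(\Z),St\otimes L)\to H_i(\GL_n(\F_q),St(\F_q^n)\otimes L)
\]
is a split surjection.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/r\rfloor$, and let $\zeta$ be a primitive $p$-th root of unity.
The wreath product $\langle\zeta\rangle\wr\Sigma_m$ acts faithfully on
$\Z[\zeta]^m\oplus\Z^{n-rm}\cong\Z^n$. Let $S$ be a Sylow $p$-subgroup of it.
A finite subgroup of the kernel of reduction modulo $q$ is a $q$-group, so $S$
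injects into $\GL_n(\F_q)$.

The prime $p$ divides $q^a-1$ only when $r$ divides $a$, and
$v_p(q^{jr}-1)=1+v_p(j)$. Hence
\[
v_p\bigl(|\GL_n(\F_q)|\bigr)=m+v_p(m!)=v_p(|S|),
\]
so the index of $S$ in $\GL_n(\F_q)$ is prime to $p$. Write
$\overline{St}=St(\F_q^n)$ and consider
\begin{multline*}
H_i(\GL_n(\F_q),\overline{St}\otimes L)\to H_i(S,\overline{St}\otimes L)\\
\to H_i(S,St\otimes L)\to H_i(\GL_n(\Z),St\otimes L).
\end{multline*}
The first map is the transfer, the second is given by Theorem~\ref{section},
and the third by inclusion. Following them with reduction modulo $q$ gives
multiplication by the index, which is a unit in $L$.
\end{proof}

\section{Combining with the rational classes}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $A=A(\Z)$ and $B=A(\F_q)$, and let $B^+$ be the part of $B$ of positive
rank. By Lemma~\ref{dga}, $A$ is a right $B$-module. Form the bar complex
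\[
K=\bigoplus_{u\ge0}A\otimes(B^+[1])^{\otimes u},
\]
which computes $A\otimes^{\mathbf L}_B\Z_{(p)}$. The tensor products in the
display are over $\Z_{(p)}$.

In rank $n$, only the terms with $u\le n$ occur. Each is a finite sum of tensor
products of flat cochain complexes that are bounded below and have finitely
generated cohomology in each degree. So $K$ is flat, and its cohomology is
finitely generated in each bidegree. The universal coefficient theorem gives,
in every bidegree,
\begin{equation}\label{uct}
\dim H^*(K\otimes\F_p)\ \ge\ \dim H^*(K\otimes\Q).
\end{equation}

Let $k$ be $\F_p$ or $\Q$. The filtration by $u$ is finite in each rank. It
gives a spectral sequence converging to $H^*(K\otimes k)$, whose second page is
\[
\mathrm{Tor}^{\cH^*(\F_q,k)}\bigl(\cH^*(\Z,k),k\bigr).
\]
The map $\cH(\Z,k)\to\cH(\F_q,k)$ is surjective. For $k=\F_p$ this is
Theorem~\ref{split}. For $k=\Q$, Theorem~\ref{finite} shows that the target is
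spanned by $H_0$ in ranks $0$ and $1$, and these classes clearly lift.

By Corollary~\ref{free} the higher $\mathrm{Tor}$ groups vanish, and
$H^*(K\otimes k)$ has the same bigraded dimensions as a basis of the free module
$\cH^*(\Z,k)$. Record a class of rank $n$ and total degree $n+i$ by $t^ns^i$.
Using Theorem~\ref{finite}, the inequality \eqref{uct} becomes
\[
\frac{P_{\F_p}}{(1+t)J_p}\ \ge\ \frac{P_\Q}{1+t}.
\]
Multiply by $1+t$ and put $Q_p=P_{\F_p}/J_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $p$ is odd, the transfer makes $H_i(\GL_n(\Z),St\otimes\Z_{(p)})$ a direct
summand of $H_i(\SL_n(\Z),St\otimes\Z_{(p)})$. So it is enough to find the
torsion for $\GL_n(\Z)$.

(1) By Theorem~\ref{finite}, the groups $H_i(\GL_n(\F_q),St\otimes\Z_{(p)})$
are finite for $n\ge2$. The first nonzero one occurs in the same degree as the
first nonzero group with $\F_p$ coefficients. The series $(1+t)J_p$ shows that
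this degree is $n$ if $r$ divides $n$, and $n-1$ if $r$ divides $n-1$. Apply
Theorem~\ref{main}(1).

(2) The group $St$ is free abelian. By the universal coefficient theorem, the
coefficient of $t^ns^i$ in $P_{\F_p}-P_\Q$ counts the cyclic $p$-primary torsion
summands of $H_i(\GL_n(\Z),St)$ and $H_{i-1}(\GL_n(\Z),St)$ together.
Theorem~\ref{main}(2) and \eqref{rational} give
\[
P_{\F_p}-P_\Q\ \ge\ (J_p-1)P_\Q\ \ge\
(1+t)\sum_{c\ge1}(st)^{cr}\sum_{m\ge0}a_m(st)^m .
\]
Take the coefficients of $t^ns^{n-1}$ and $t^ns^n$.

(3) The series $(1-t^rs^r)J_p$ and $Q_p$ have nonnegative coefficients. Hence so
does their product $(1-t^rs^r)P_{\F_p}$.
\end{proof}

\begin{remark}
Along the line $i=n$, Theorem~\ref{main} and \eqref{rational} give
\[
\sum_n\dim H_n(\GL_n(\Z),St\otimes\F_p)\,t^n\ \ge\
\frac1{1-t^{p-1}-(t^3+t^5+\dots+t^p)}.
\]
For $p=3$ the right side is $1/(1-t^2-t^3)$, the series that counts motivic
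multiple zeta values. The rational bound \eqref{rational} counts them only
modulo $\zeta(2)$. We do not know whether equality holds for any $p$.
\end{remark}

\begin{remark}
The argument does not cover $p=2$. For odd $q$ the order of $\GL_2(\F_q)$ is
divisible by $16$, whereas $\GL_2(\Z)$ has no subgroup of order $16$.
\end{remark}

\end{document}
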